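# Soliton clusters for the mass-critical gKdV equation: existence, logarithmic laws, and oscillatory motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study pure multi-solitons of the quintic gKdV equation whose solitons all have the same limiting speed. Such solutions exist with any number $K\ge3$ of solitons and never with two, which proves a conjecture of Nguyen. For every $K$ and every choice of signs, we determine exactly which logarithmic laws of motion occur. We also construct a three-soliton in which one distance oscillates forever between logarithmic and almost linear size.

## 1. Introduction

The equation
$$u_t+(u_{xx}+u^5)_x=0\tag{1.1}$$
is locally well posed in $H^1(\mathbb R)$, and solutions continue as long as they are bounded in $H^1$ [KPV]. It conserves $\int u^2$ and $E(u)=\int(\frac12u_x^2-\frac16u^6)$. Its solitons are $\pm Q_c(x-ct)$, where $Q_c(x)=c^{1/4}Q(\sqrt c\,x)$ and $Q(x)=(3\operatorname{sech}^22x)^{1/4}$.

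**Definition.** A *$K$-cluster* with signs $\sigma\in\{\pm1\}^K$ is a solution $u\in C([T_0,\infty);H^1)$ such that, for some continuous functions $x_k$,
$$\Big\|u(t)-\sum_{k=1}^K\sigma_kQ(\cdot-x_k(t))\Big\|_{H^1}\to0,\qquad x_{k+1}(t)-x_k(t)\to\infty\qquad(t\to\infty).$$
The common speed is normalized to $1$ by scaling. No rate of convergence is assumed. Throughout, $K\ge2$.

### Previous results

Martel [M] proved existence and uniqueness of multi-solitons with distinct speeds. For the nonlinearities $|u|^{p-1}u$ with integer $p>2$, $p\ne5$, Nguyen [N] constructed 2-clusters with logarithmic distance. He conjectured that they do not exist for $p=5$ [N, Remark 1].

Jendrej [J] determined the signs and the distance of every 2-cluster for $p>5$, leaving the critical case aside. For scalar fields, Jendrej and Lawrie [JL] showed that kink clusters obey a universal logarithmic law.

To my knowledge, the only clusters known for (1.1) are those of Lan and Yuan [LY1]. They have $K=3$, signs $\pm(+,-,-)$, and $x_k=t-(18-3k)\log t+O(1)$. A formal analysis of nearest-neighbour models in [LY1, Appendix A] singles out this configuration. The two-bubble solution of [LY2] blows up, so it is not a cluster.

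### New results

**Theorem 1.** *$K$-clusters exist if and only if $K\ge3$. Every cluster satisfies $\sigma_2=\sigma_3=-\sigma_1$.*

Given $\sigma$, put $S_0=0$ and $S_k=\sigma_1+\dots+\sigma_k$. Put $\tau_k=\sigma_k\sigma_{k+1}$ for $k<K$, and $\tau_K=0$. Define $Z:\mathbb R^K\to\mathbb R^K$ by
$$Z_k(y)=\sum_{j=0}^{k-1}(S_k-S_j)^2(y_{j+1}-y_j)=\sum_{l\le k}\Big(y_l+2\sum_{j<l}\sigma_l\sigma_jy_j\Big),\qquad y_0=0.\tag{1.2}$$
This map is triangular with unit diagonal, hence invertible. Call $a\in\mathbb R^K$ *admissible* if $Z_K(a)=0$ and, for each $1\le k<K$, the number $d_k=a_{k+1}-a_k$ satisfies
$$\text{either}\quad d_k=3\ \text{ and }\ \tau_kZ_k(a)>0,\qquad\text{or}\quad d_k>3\ \text{ and }\ Z_k(a)=0.$$
Set $I=\int Q$, $\kappa=32/I^2$ and $\gamma=4\sqrt3\,\kappa$.

**Theorem 2.** *A cluster with signs $\sigma$ and $x_k(t)=t+a_k\log t+O(1)$ for all $k$ exists if and only if $a$ is admissible. In that case, let $\beta\in\mathbb R^K$ satisfy $\gamma e^{\beta_k-\beta_{k+1}}=2|Z_k(a)|$ whenever $d_k=3$. Then there are $\mu>0$ and a cluster with*
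$$x_k(t)=t+a_k\log t+\beta_k+O(t^{-\mu}).$$

For $K=3$ the only admissible vector is that of Lan and Yuan. For $K=4$ the signs must be $\pm(+,-,-,-)$, and there are exactly two laws:
$$a=\big(-\tfrac{21}2,-\tfrac{15}2,-\tfrac92,-\tfrac32\big)\qquad\text{and}\qquad a=(-15,-12,-9,12).$$

In contrast with [J, JL], not every cluster is logarithmic.

**Theorem 3.** *There are a 3-cluster and sequences $t_j,t_j'\to\infty$ such that*
$$x_3(t_j)-x_2(t_j)\ge\frac{t_j}{(\log t_j)^4},\qquad x_3(t_j')-x_2(t_j')\le3\log t_j'.$$

We do not address uniqueness. For $K\ge4$ we do not determine all sign patterns of non-logarithmic clusters.

### Method

All three theorems come from the reduced system
$$\frac{d^3}{dt^3}Z_k(x_1,\dots,x_K)=\gamma\,\tau_k\,e^{-(x_{k+1}-x_k)}.$$
Proposition 3.1 shows that every cluster obeys an integrated form of it. When solved for $\dddot x_k$, the system is in general not of nearest-neighbour type, which is why the other laws do not appear in [LY1].

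We build no approximate solution. The main tool is a family of almost monotone functionals at each gap, which bounds the transfer of mass from both sides. It refines the monotonicity formulas of [Ka, MM, M]. Quadratic corrections of momenta appear in [J]. The test function $\int_y^\infty\Lambda Q$ is taken from [MMR, LY1]. Backward construction and topological shooting follow [Me, M, CMM].

We use two further known facts. Write $\Lambda Q=\frac12Q+yQ'$ and $\mathcal L=-\partial_y^2+1-5Q^4$. Then $\mathcal LQ'=0$, $\mathcal L\Lambda Q=-2Q$ and $(Q,\Lambda Q)=0$.

* **Coercivity** [W]. One has $(\mathcal Lf,f)\gtrsim\|f\|_{H^1}^2$ for $f\perp Q,Q',\Lambda Q$.
* **Weak continuity** ([MM], [CM, Lemma 2.10]). If solutions $u_n$ are uniformly bounded in $H^1$ on $[0,T]$ and $u_n(0)\rightharpoonup u_0$ in $H^1$, then the solution $u$ with data $u_0$ exists on $[0,T]$ and $u_n(t)\rightharpoonup u(t)$.

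## 2. Estimates near a sum of solitons

### 2.1 Decomposition

Fix $\zeta_1,\zeta_2\in C_c^\infty$, odd and even respectively, with $(\zeta_1,Q')\ne0$ and $(\zeta_2,\Lambda Q)\ne0$. By the implicit function theorem, a solution close to a sum of distant solitons decomposes with $C^1$ parameters as
$$u=\sum_kR_k+\varepsilon,\qquad R_k=\sigma_kQ_{c_k}(x-x_k),\qquad\int\varepsilon\,\zeta_i(\sqrt{c_k}(x-x_k))\,dx=0.$$
Put
$$r_k=x_{k+1}-x_k,\qquad\nu_k=c_{k+1}-c_k,\qquad V=\max_k|c_k-1|.$$
In this section $V+\|\varepsilon\|_{H^1}+\sum r_k^{-1}\le\delta$, with $\delta$ small and fixed.

Let $\lambda=0.98$ and $z_k=\varepsilon+\sum_{j<k}R_j$. Define
$$q_k=\kappa\tau_k\int R_k^5\,\partial_xR_{k+1},\qquad q=\sum_kq_k,\qquad p_k=\kappa(z_k,R_k),\qquad P_k=\sum_{j\le k}p_j,$$
$$\phi_k=\tfrac12\Big(1-\tanh\lambda\big(x-\tfrac{x_k+x_{k+1}}2\big)\Big)\quad(k<K),\qquad\phi_K=1,$$
$$N_k^2=\int\phi_k(\varepsilon^2+\varepsilon_x^2),\qquad\eta_k^2=N_k^2+\sum_{j<k}q_j,\qquad\eta=\eta_K.$$
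The expressions $q_k$, $r_kq_k$ and $e^{-\lambda r_k}$ mean $0$ for $k=0,K$. Note that $\eta_k$ increases with $k$, and that $R_j/\sqrt{\phi_k}$ is bounded in $L^2\cap L^\infty$ for $j\le k$.

Both $Q$ and $Q'$ equal $12^{1/4}e^y+O(e^{2y})$, and $\int Q^5e^y=2\cdot12^{1/4}$. Hence
$$q_k=\gamma\big(1+O(V+e^{-r_k/2})\big)e^{-\sqrt{c_{k+1}}\,r_k},\tag{2.1}$$
and the same expansion holds for $\kappa\tau_k\int R_k^5R_{k+1}$. It follows that
$$r_kq_k\lesssim e^{-\lambda r_k}\lesssim q_k^{0.95},\qquad\eta e^{-\lambda r_k}\lesssim\eta^{1/2}q_k+\eta^7.\tag{2.2}$$
For the last bound, distinguish the cases $q_k\ge\eta^{10}$ and $q_k<\eta^{10}$.

Differentiating the orthogonality conditions, and then the definition of $q_k$, gives
$$|\dot c_k|+|\dot x_k-c_k|\lesssim\eta_k+e^{-\lambda r_k}\lesssim\eta,\tag{2.3}$$
$$|\dot q_k|\lesssim(V+\eta r_k)q_k\lesssim(V+\eta^{1/2})q_k+\eta^7.\tag{2.4}$$

If $f\perp\zeta_1,\zeta_2$, its components along $Q'$ and $\Lambda Q$ are controlled by its other components. Coercivity therefore gives $(\mathcal Lf,f)\ge c\|f\|_{H^1}^2-C(f,Q)^2$. Localize with cutoffs of large fixed width around each $x_j$. We obtain $\theta_0>0$ such that, for $|\theta-1|\le2\theta_0$ and $\delta\ll\theta_0$,
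$$\int\Big[\phi_k(\varepsilon_x^2+\theta\varepsilon^2)-5\sum_{j\le k}R_j^4\varepsilon^2\Big]\ge cN_k^2-C\sum_{j\le k}(\varepsilon,R_j)^2.\tag{2.5}$$

### 2.2 Monotonicity at each gap

Fix $k$ and set
$$v=v_k=\varepsilon+\sum_{j\le k}R_j,\qquad\Gamma=v^5-\varepsilon^5-\sum_{j\le k}R_j^5,\qquad M_j=\partial_tR_j+c_j\partial_xR_j.$$
Then
$$v_t+(v_{xx}+v^5)_x=F,\qquad\varepsilon_t+(\varepsilon_{xx}+\varepsilon^5)_x=F+\widetilde F,$$
where
$$F=-\sum_{j>k}M_j-\partial_x\Big(u^5-v^5-\sum_{j>k}R_j^5\Big),\qquad\widetilde F=-\sum_{j\le k}M_j-\Gamma_x.$$
For $k=K$ we have $F=0$. For $k<K$, write $F=F_0+F_1$ with $F_0=-5\partial_x\sum_{i\le k}R_i^4R_{k+1}$. Then
$$\|F_0\|_{H^1}\lesssim e^{-\lambda r_k},\qquad\|e^{-\lambda(x-x_{k+1})}F_1\|_2+\|e^{\lambda(x-x_k)}(|\widetilde F|+|\Gamma|)\|_2+\|\Gamma\|_2\lesssim\eta.\tag{2.6}$$
Indeed, the terms $M_j$ are handled by (2.3). Each monomial in $F_1$ has a factor $R_j$ with $j>k$, which absorbs the weight. This factor can be chosen so that the other four contain $\varepsilon$ or two different solitons, which gives a factor $\eta$. The only exceptions are $R_i^4R_j$ with $i\le k$ and $j\ge k+2$, and there the weight gives a factor $e^{-\lambda r_{k+1}}\lesssim\eta$. The same argument, with no exceptions, applies to $\widetilde F$ and $\Gamma$.

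Let $e_\theta(f)=\frac12f_x^2+\frac\theta2f^2-\frac16f^6$. For constant $\theta$ with $|\theta-1|\le2\theta_0$, define
$$H_k^\theta=\kappa\Big[\int e_\theta(v_k)-\int(1-\phi_k)e_\theta(\varepsilon)-\frac{k\theta}2\int Q^2\Big].$$

**Lemma 2.1.** *We have*
$$H_k^\theta=(\theta-c_k)P_k+\sum_{j<k}(\nu_jP_j-\tau_jq_j)+B_k,$$
*where $|B_k|\lesssim\eta^2$ and*
$$B_k\ge cN_k^2-\tfrac12\sum_{j<k}q_j-C\sum_{j\le k}P_j^2-C\eta^7.$$

*Proof.* Use $E(R_j)=0$ and $-R_j''+\theta R_j=(\theta-c_j)R_j+R_j^5$. Then $\kappa^{-1}H_k^\theta$ equals
$$\sum_{j\le k}(\theta-c_j)(z_j,R_j)-\sum_{j<i\le k}\int R_j^5R_i+\frac12\int\Big[\phi_k(\varepsilon_x^2+\theta\varepsilon^2)-5\sum_{j\le k}R_j^4\varepsilon^2\Big]-\frac16\int\phi_k\varepsilon^6,$$
minus the integrals of the remaining monomials of $v^6/6$.

Put $\epsilon=\sum_{j<k}e^{-\lambda r_j}$. The remaining monomials of degree $0$, $1$, $2$ to $4$, and $5$ in $\varepsilon$ contribute, respectively,
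$$O(\epsilon^2),\qquad O(\epsilon N_k),\qquad O(\eta N_k^2),\qquad O(\eta^4N_k).$$
The terms $\int R_j^5R_i$ with $i\ge j+2$ are $O(\epsilon^2)$. Also $\kappa(\varepsilon,R_j)=p_j+O(\epsilon)$ and $\epsilon^2\ll\sum_{j<k}q_j$. The lemma follows from (2.1), (2.5) and summation by parts. ∎

**Lemma 2.2.** *The quantity $H_K^\theta$ is conserved. For $k<K$, in the integrated sense,*
$$\dot H_k^\theta\ge-(\theta-c_k)\tau_kq_k-C(\eta^{1/2}q_k+\eta^7).$$

*Proof.* The first claim holds because $v_K=u$. For the second, continuous dependence lets us assume that $u$ is smooth. For $\psi=\frac12(1+\tanh\mu(x-m(t)))$, integration by parts gives
$$\mathcal K(f):=\int\big[(3f_x^2+\dot mf^2)\psi_x-f^2\psi_{xxx}\big]=\int\Big[3\big(\partial_x(f\sqrt{\psi_x})\big)^2+(\dot m-\mu^2)f^2\psi_x\Big].\tag{2.7}$$
Take $\phi=\phi_k$ and $\psi=1-\phi$, so that $\mu=\lambda$ and $\dot m\ge0.99$. Put
$$\Phi_\chi=-(\chi\varepsilon_x)_x+\chi(\theta\varepsilon-\varepsilon^5),\qquad\mathcal D=\int\psi_x(\varepsilon^2+\varepsilon_x^2+\varepsilon_{xx}^2).$$
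Kato's identities for the equation of $\varepsilon$ give
$$-\frac d{dt}\int\psi\,e_\theta(\varepsilon)=\tfrac12\mathcal K(\varepsilon_x)+\tfrac\theta2\mathcal K(\varepsilon)+O(\eta^4\mathcal D)-(\Phi_\psi,F+\widetilde F).$$
Moreover,
$$\frac d{dt}\int e_\theta(v)=\Big(\sum_{j\le k}(\theta-c_j)R_j+\Phi_1-\Gamma,\ F\Big).$$
Adding and using (2.7),
$$\kappa^{-1}\dot H_k^\theta\ge c\mathcal D+\sum_{j\le k}(\theta-c_j)(R_j,F)-(\Gamma,F)+(\Phi_\phi,F)-(\Phi_\psi,\widetilde F).$$

The ratios $\phi/\sqrt{\psi_x}$ and $\psi/\sqrt{\psi_x}$ are constant multiples of $e^{-\lambda(x-m)}$ and $e^{\lambda(x-m)}$. Hence (2.6) gives
$$|(\Phi_\phi,F_1)|+|(\Phi_\psi,\widetilde F)|\le C\eta e^{-\lambda r_k/2}\sqrt{\mathcal D}\le c\mathcal D+C\eta^2e^{-\lambda r_k}.$$
By (2.6) again, $(\Phi_\phi,F_0)$, $(\Gamma,F)$ and $(R_j,F_1)$ are $O(\eta e^{-\lambda r_k})$. So are the terms $\int R_j'R_i^4R_{k+1}$ of $(R_j,F_0)$, unless $i=j=k$. That last term is
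$$5\int R_k'R_k^4R_{k+1}=-\kappa^{-1}\tau_kq_k.$$
Now apply (2.2). ∎

Let $\mathcal H=|E(u)|+|\int u^2-K\int Q^2|$. Lemma 2.1 with $k=K$ and $\theta=c_K\pm\theta_0$ gives
$$\eta^2+|P_K|\lesssim\mathcal H+q+\sum_{j<K}\big(|\nu_jP_j|+P_j^2\big).\tag{2.8}$$
Let $\mathcal S_k=V|P_k|+\sum_{j<k}|\nu_jP_j|+\eta^2$. Both lemmas, applied with the two values $\theta=1\pm\theta_0$, give for $t<t'$
$$\Big|P_k(t)-P_k(t')-\tau_k\int_t^{t'}q_k\Big|\lesssim\mathcal S_k(t)+\mathcal S_k(t')+\int_t^{t'}\big[(V+\eta^{1/2})q_k+\eta^7\big].\tag{2.9}$$

### 2.3 The velocities

Fix $\zeta_0\in C_c^\infty$ orthogonal to $\zeta_1,\zeta_2$, with $(\zeta_0,Q)=1$. *Prepared data* are data for which $\varepsilon$ is a linear combination of the functions $\zeta_0(\sqrt{c_j}(x-x_j))$. By solving an almost diagonal linear system, we may prescribe all of $x_k,c_k,P_k$. The data depend continuously on these parameters and satisfy $\eta^2\lesssim|P|^2+q$.

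From now on, $u$ is either a cluster, or a solution considered before a time $T$ at which it has prepared data. In both cases,
$$\|\varepsilon(t)\|_{L^2(x<x_1(t)-n)}\lesssim e^{-n/2}\qquad(n\ge1).\tag{2.10}$$
To prove this at a time $t_0$, use (2.7) with $\mu=\frac12$ and $m=x_1(t_0)-n+\frac12(t-t_0)$. Since $\|\varepsilon\|_\infty$ is small,
$$\frac d{dt}\int(1-\psi)u^2=\mathcal K(u)-\frac53\int\psi_xu^6\ge-C\sum_j\|\psi_xR_j^4\|_\infty\ge-Ce^{-n-(t-t_0)/4}.$$
For a cluster, $\int(1-\psi)u^2\to0$ as $t\to\infty$. For prepared data, this integral is $O(e^{-n})$ at time $T$. Integration in time proves (2.10).

Let $\rho(y)=-\frac2I\int_y^\infty\Lambda Q$. Then $\rho(-\infty)=1$, the function $\rho-\frac12$ is odd, and $\mathcal L\rho'=-\frac4IQ$. Define
$$\rho_k=\rho(\sqrt{c_k}(x-x_k)),\qquad J_k=\int v_k\rho_k,\qquad Y_k=4S_k^2-\frac8I\sum_{l\le k}\sigma_lJ_l.$$
The integrals converge by (2.10), which also justifies differentiating them after inserting a cutoff. Put $\hat c_j=4(1-c_j^{-1/4})=c_j-1+O(V^2)$.

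**Lemma 2.3.** *For every $n\ge1$,*
$$|Y_k-Z_k(\hat c)|\lesssim(x_k-x_1+n)^{1/2}\eta_k+e^{-n/2},\tag{2.11}$$
$$|\dot Y_k+c_k^{5/4}P_k|\lesssim\sum_{j<k}|\nu_jP_j|+\eta_k^2+\sum_{j\le k}r_jq_j+\eta^7.\tag{2.12}$$

*Proof.* Since $\int R_j=\sigma_jIc_j^{-1/4}$,
$$J_k=I\Big(\sum_{j<k}\sigma_jc_j^{-1/4}+\tfrac12\sigma_kc_k^{-1/4}\Big)+\int\varepsilon\rho_k+O(e^{-\lambda r_{k-1}}).$$
Split the last integral at $x_1-n$. Then Cauchy–Schwarz, (2.10) and (1.2) give (2.11).

For (2.12), write $z=z_k$. It satisfies
$$z_t+\big(z_{xx}+(R_k+z)^5-R_k^5\big)_x=F-M_k.$$
We have $\frac d{dt}\int R_k\rho_k=\int M_k\rho_k$ and
$$(\partial_x^2+5R_k^4-c_k)\partial_x\rho_k=\tfrac4I\sigma_kc_k^{5/4}R_k.$$
Therefore
$$\dot J_k=\tfrac4I\sigma_kc_k^{5/4}(z,R_k)+\int F\rho_k+\int z(\partial_t+c_k\partial_x)\rho_k+O\Big(\int(|R_k|^3z^2+|z|^5)|\partial_x\rho_k|\Big).$$

The second term is $O(q_k+\eta e^{-\lambda r_k})$, by (2.6) and an integration by parts in $F_0$. The third is $O(\eta_k^2+q_k)$ by (2.3). The last is $O(\eta_k^2+r_{k-1}q_{k-1}+\eta^4N_k)$, because for $j<k$,
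$$\int|R_j|^5|\partial_x\rho_k|\lesssim r_{k-1}e^{-\sqrt{c_k}\,r_{k-1}}.$$
Thus $\dot Y_k=-\sum_{l\le k}c_l^{5/4}p_l$ up to the stated errors. Summation by parts gives (2.12). ∎

## 3. Rigidity of arbitrary clusters

Let $u$ be a cluster. Then $\mathcal H=0$ and $V+\eta\to0$. The modulated positions differ from the given ones by $o(1)$, and $x_k=t+o(t)$. We write $x-t$ for the vector $(x_k-t)_k$, and similarly $c-1$.

**Proposition 3.1.** *The integrals $A_k(t)=\int_t^\infty q_k$ and $w_k(t)=\int_t^\infty A_k$ converge. Put $W_k(t)=\int_{T_0}^tw_k$, with $T_0$ large. Then*
$$Z_k(x-t)=\tau_kW_k+o\Big(\log t+\sum_jW_j\Big),\qquad1\le k\le K.\tag{3.1}$$
*If $\sigma_2=-\sigma_1$, then also*
$$r_1=\tau_2W_2+o(\log t+W_2).\tag{3.2}$$

*Proof.* **Step 1: a first decay rate.** Let $\pi(t)=\sup_{s\ge t}(|P|+q)(s)$, which is positive and tends to $0$. Fix $t$ large, and write $\pi=\pi(t)$ and $T=1/\pi$. The estimates below are uniform in $s\ge t$.

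By (2.8), $\eta^2+|P_K|\lesssim q+o(\pi)$ on $[t,\infty)$. For $k<K$, take $\theta=1-\tau_k\theta_0$. Then
$$\dot H_k^\theta\ge\tfrac12\theta_0q_k-C\pi^3,\qquad H_k^\theta=-\theta_0\tau_kP_k+O(q)+o(\pi).$$
Hence $\int_s^{s+T}q\lesssim\pi$. By (2.4),
$$q(s)\le\frac1T\int_s^{s+T}q+\int_s^{s+T}|\dot q|=o(\pi).$$
Consequently
$$\eta^2+|P_K|=o(\pi),\qquad\tau_kP_k(s')\le\tau_kP_k(s)+o(\pi)\quad\text{for }s\le s'\le s+T.\tag{3.3}$$

We claim that $J_k(s+T)-J_k(s)=o(1)$. By pigeonhole, there is $\xi\in[x_k(s)-10KT,\,x_k(s)-2T]$ such that all solitons stay at distance at least $T$ from $[\xi,\xi+T]$ during $[s,s+T]$. Let $\chi(x)$ decrease from $1$ to $0$ across this interval, with $|\chi^{(i)}|\lesssim T^{-i}$. Then
$$\frac d{dt}\int u\chi=\int(u\chi'''+u^5\chi')=o(1/T).$$
Since $c_j\to1$, the integral $\int\varepsilon\chi$ varies by $o(1)$ on $[s,s+T]$. Also $|\int\varepsilon(\rho_k-\chi)|\lesssim\sqrt T\,\eta=o(1)$. This proves the claim.

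By (2.2) and Hölder's inequality, $\int_s^{s+T}r_jq_j\lesssim T^{0.05}\pi^{0.95}=o(1)$. So (2.12) shows that the mean of $P_k$ over $[s,s+T]$ is $o(\pi)$. For $s\ge t+T$, use (3.3) to compare $P_k(s)$ with its means over $[s-T,s]$ and $[s,s+T]$. This gives $P_k(s)=o(\pi)$.

We have shown that $\pi(t+1/\pi(t))\le\pi(t)/2$ for large $t$. Iterate with $t_{n+1}=t_n+1/\pi(t_n)$. Then $t_{n+1}-t_0\le2/\pi(t_n)$, so $\pi(t)\lesssim1/t$. Integrating Lemma 2.2 up to infinity, we conclude that
$$|P|+A\lesssim1/t,\qquad\eta^2=o(1/t),\qquad\text{where }A=\sum_kA_k.\tag{3.4}$$
Hölder's inequality on dyadic intervals shows that $e^{-\lambda r_j}\lesssim q^{0.95}$ is integrable in time.

**Step 2: the momenta.** Integrate Lemma 2.2 over $[t,\infty)$ with $\theta=c_k(t)\pm\theta_0$, and use Lemma 2.1. This gives
$$\begin{aligned}&\theta_0|P_k-\tau_kA_k|+cN_k^2-\sum_{j<k}(\tau_j+\tfrac12)q_j\\&\qquad\lesssim\sum_{j<k}|\nu_jP_j|+|P|^2+\int_t^\infty|c_k(s)-c_k(t)|\,q_k(s)\,ds+t^{-1/4}A_k+t^{-5/2}.\end{aligned}\tag{3.5}$$
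Let $V^*=t^{-1/4}+\sup_{s\ge t}V(s)$. By (2.4), $q\lesssim V^*A+t^{-5/2}$. Summing (3.5) over $k$, we obtain
$$\sum_k|P_k-\tau_kA_k|+\eta^2\lesssim V^*A+t^{-5/2}.\tag{3.6}$$

By (2.11) with $n=4\log t$, each $Y_k$ tends to $0$. By (2.12) and (3.6), $\frac d{dt}\sum\tau_kY_k$ equals $-(1+o(1))A$ plus an integrable function. Hence $A$ is integrable.

Put $\Theta=A+t^{-5/4}$. It is decreasing and integrable, so $t\Theta\to0$. Also $|P|+\eta^2\lesssim\Theta$. From $r_jq_j\lesssim q_j\log t+t^{-4}$ and an integration by parts,
$$\int_t^\infty r_jq_j\lesssim\Theta\log t+o(1/t).\tag{3.7}$$

**Step 3: a common setting for (3.1) and (3.2).** For (3.1), let $\mathcal I=\{1,\dots,K\}$. For (3.2), let $\mathcal I=\{2\}$; in that case $Z_2(y)=y_2-y_1$. Set
$$y=(Z_k(x-t))_{k\in\mathcal I},\qquad\omega=(Z_k(c-1))_{k\in\mathcal I},\qquad\ell=|y|+\log t,$$
$$\bar w(t)=\frac1t+\sum_{k\in\mathcal I}w_k(t/2),\qquad\omega^*(t)=\bar w(t)+\sup_{s\ge t}|\omega(s)|.$$
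We claim that, for $k\in\mathcal I$,
$$|P_k-\tau_kA_k|+\sum_{j<k}|\nu_jP_j|+\eta_k^2\lesssim\Theta\,\omega^*.\tag{3.8}$$
Since $A_k(t)\le2w_k(t/2)/t$, we have $t^{-1/4}A_k+t^{-5/2}+|P|^2\lesssim\Theta\omega^*$. In the first case $V\asymp|\omega|$, so (3.8) follows from (3.6).

In the second case $\tau_1=-1$, so $q_1$ enters (3.5) for $k=2$ with a favourable sign. It remains to bound the integral there. By Lemma 2.3 for $k=1$ and (3.7),
$$|c_2(s)-c_2(t)|\le2\omega^*(t)+|c_1(s)-c_1(t)|\lesssim\omega^*(t)+(s-t)\Theta(t)+t^{-1/4}.$$
As $\int_t^\infty(s-t)q_2(s)\,ds=w_2(t)$, the claim follows.

**Step 4: integration.** Integrate (2.12) over $[t,\infty)$. Then use (3.7), (3.8), and (2.11) with $n=4\log t$. In both cases $Z_k(\hat c)=\omega_k+o(|\omega|)$ and $x_k-x_1\lesssim\ell$ for $k\in\mathcal I$. So for every $\epsilon>0$ and large $t$,
$$|\omega_k-\tau_kw_k|\le o(\omega^*)+C\sqrt{\ell\Theta\omega^*}+C\ell\Theta\le\epsilon\omega^*+C_\epsilon\ell\Theta.\tag{3.9}$$
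By (2.3) and (3.8), $|\dot y-\omega|\le o(\omega^*)+g$ with $g$ integrable. Thus $\ell(s)\lesssim\ell(t)+(s-t)\omega^*(t)$ for $s\ge t$, and
$$\sup_{s\ge t}\ell(s)\Theta(s)\lesssim\ell(t)\Theta(t)+o(\omega^*(t)).$$
Taking the supremum in (3.9) gives
$$\omega^*\lesssim\bar w+\ell\Theta.\tag{3.10}$$

Let $\overline W=\int_{2T_0}^t\bar w$, which increases to infinity. By (3.10) and Gronwall's lemma, $\ell\lesssim\overline W$. Hence $\int^t\ell\Theta=o(\overline W)$ and $\int^t\omega^*\lesssim\overline W$. Integrating (3.9) now gives $y_k=\tau_kW_k+o(\overline W)$. Finally, $\overline W\lesssim\log t+\sum_{k\in\mathcal I}W_k$. ∎

### Necessity in Theorem 1

By (3.4), $r_1\ge\frac12\log t$ for large $t$. By (3.1), the vector $(x-t)/(\log t+\sum W_j)$ is bounded. Let $y$ be a limit point as $t\to\infty$. Then
$$y_1\le\dots\le y_K,\qquad\tau_kZ_k(y)\ge0,\qquad Z_K(y)=0.$$
Moreover $y\ne0$. Otherwise (3.1) would give $\sum W_j=o(\log t)$, and then $r_1=o(\log t)$, along the sequence.

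Suppose $\tau_1=1$. Then $y_1=Z_1(y)\ge0$, so all the increments $y_{j+1}-y_j$, $0\le j<K$, are nonnegative. Choose $j$ with a positive increment. Since $Z_K(y)=0$, formula (1.2) forces $S_j=S_K$. Choose $l\in(j,K)$ maximizing $|S_l-S_j|$. Then $\tau_l=-1$ and $Z_l(y)>0$, a contradiction.

Hence $\sigma_2=-\sigma_1$, and (3.2) applies. If $\tau_2\le0$, it gives $r_1\le o(\log t)$, which is impossible. So $\tau_2=1$, which means that $K\ge3$ and $\sigma_3=\sigma_2$. ∎

### Necessity in Theorem 2

Suppose $x_k=t+a_k\log t+O(1)$. By (3.1), $W_k\lesssim\log t$. Monotonicity gives $w_k\lesssim t^{-1}\log t$ and $A_k\lesssim t^{-2}\log t$. By (3.10), $V\lesssim t^{-1}\log t$, so (2.1) gives $q_k\asymp t^{-d_k}$.

The bound on $A_k$ forces $d_k\ge3$. If $d_k=3$, then $W_k\asymp\log t$. If $d_k>3$, then $W_k$ is bounded. Dividing (3.1) by $\log t$ shows that $a$ is admissible. ∎

## 4. Construction of logarithmic clusters

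### Sufficiency in Theorem 2

Let $\bar z(t)=Z(a\log t+\beta)$. Solve (1.1) backward from prepared data at a large time $T$, and define $z(t)\in\mathbb R^K$ by
$$\dddot z_k=\tau_kq_k,\qquad(z,\dot z,\ddot z)=\big(Z(x-t),\,Z(c-1),\,-P\big)\quad\text{at }t=T.$$
Put
$$\xi=\big(z-\bar z,\ t(\dot z-\dot{\bar z}),\ t^2(\ddot z-\ddot{\bar z})\big)\in\mathbb R^{3K}.$$
The value $\xi(T)$ can be prescribed freely. We claim that, for $t\ge T_0$ with $T_0$ large and independent of $T$, and as long as $|\xi|\le1$,
$$|Z(x-t)-z|+t|Z(c-1)-\dot z|+t^2|P+\ddot z|\le t^{-1/4}.\tag{4.1}$$

Assume (4.1) on $[t,T]$. Then $r_k=d_k\log t+O(1)$, $V\lesssim t^{-1}$, $|P|\lesssim t^{-2}$ and $q\lesssim t^{-3}$. By Lemma 2.1 at time $T$, the conserved quantity $H_K^1$ is $O(T^{-3})$. The same lemma at time $t$ then gives $\eta^2\lesssim t^{-3}$.

Now (2.9) and (2.12) give
$$|P+\ddot z|+|\dot Y-\ddot z|\lesssim t^{-11/4}.$$
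With (2.11), this yields $|Z(c-1)-\dot z|\lesssim t^{-4/3}$. Then (2.3) yields $|Z(x-t)-z|\lesssim t^{-1/3}$. These bounds strictly improve (4.1) and keep the solution in the regime of Section 2. The claim follows.

If $d_k=3$, then (2.1), (4.1) and the choice of $\beta$ give
$$t^3\tau_kq_k=2Z_k(a)e^{-l_k(\xi)}+O(t^{-1/4})$$
for a linear form $l_k$. If $d_k>3$, then $Z_k(a)=0$ and $t^3q_k=O(t^{3-d_k})$. Since $t^3\dddot{\bar z}=2Z(a)$, there are a constant matrix $M$ and $\mu_0>0$ with
$$t\dot\xi=M\xi+O(|\xi|^2+t^{-\mu_0}).$$

Choose $\mu\in(0,\mu_0)$ such that $M+\mu$ has no eigenvalue on the imaginary axis. Split $\mathbb R^{3K}=E^+\oplus E^-$ accordingly. Choose Euclidean norms for which $\pm(M+\mu)$ is positive definite on $E^\pm$. Write $t^\mu\xi=\xi^++\xi^-$. For $T_0$ large and $|\xi^+|,|\xi^-|\le1$, we have
$$\pm\frac d{dt}|\xi^\pm|^2>0\qquad\text{whenever }|\xi^\pm|=1.$$

Take $\xi^+(T)=0$ and $\xi^-(T)$ in the closed unit ball of $E^-$. Going backward, $|\xi^+|$ never reaches $1$, and $|\xi^-|$ can reach $1$ only transversally. If every choice exited before reaching $T_0$, the exit point would define a retraction of the ball onto its boundary. So some choice satisfies $|\xi|\lesssim t^{-\mu}$ on $[T_0,T]$. For this solution,
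$$\Big\|u(t)-\sum_k\sigma_kQ(\cdot-t-a_k\log t-\beta_k)\Big\|_{H^1}\lesssim t^{-\mu}\qquad(T_0\le t\le T),$$
uniformly in $T$. Let $T\to\infty$ and apply weak continuity. ∎

### Existence in Theorem 1

It suffices to find an admissible vector for each $K\ge3$. Let $n\ge1$. Choose signs so that $S_1,\dots,S_{2n+1}$ is the sequence $1,0,-1,0,1,\dots$, and take $d_1=\dots=d_{2n}=3$.

For even $k\le2n$ we have $\tau_k=1$ and $Z_k(a)>0$. For odd $k<2n+1$ we have $\tau_k=-1$. By (1.2),
$$Z_{2m+1}(a)=a_1+3\big(m+4\lceil m/2\rceil\big),$$
which increases strictly with $m$. Take $a_1=-3(n+4\lceil n/2\rceil)$. Then $Z_{2n+1}(a)=0$, and $a$ is admissible for $K=2n+1$.

For $K=2n+2$, append the sign $\sigma_K=\sigma_{K-1}$. By (1.2),
$$Z_K(a)=4a_1+3\big(4n+9\lceil n/2\rceil+\lfloor n/2\rfloor\big)+d_{K-1}.$$
This vanishes for $d_{K-1}=21\lceil n/2\rceil-3\lfloor n/2\rfloor$, which exceeds $3$. Since $Z_{K-1}(a)=0$, the vector is admissible. ∎

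## 5. An oscillatory three-soliton

Let $K=3$ and $\sigma=(+,-,-)$. Then $\tau_1=-1$, $\tau_2=1$, and
$$Z(y)=\big(y_1,\ y_2-y_1,\ y_1+4(y_2-y_1)+(y_3-y_2)\big).$$
We follow solutions backward from prepared data. Let $s$ denote backward time, and let $'$ denote $d/ds$.

From (2.3) and (2.11) with $n=2r_1$,
$$|\nu_1|\lesssim|Y_2|+\sqrt{r_1}\,\eta,\qquad r_1'=-(1+O(V))Y_2+O(\sqrt{r_1}\,\eta),\tag{5.1}$$
$$V\lesssim|Y|+\sqrt{r_1+r_2}\,\eta,\qquad r_2'=Y_1+4Y_2-Y_3+O(V^2+\sqrt{r_1+r_2}\,\eta).\tag{5.2}$$
Define
$$\Omega=\mathcal H+q+|Y_2P_1|+|Y||P_2|+r_1P_1^2+(r_1+r_2)P_2^2.$$
Then (2.8) and Young's inequality give
$$\eta^2+|P_3|+|\nu_1P_1|+V|P_2|\lesssim\Omega.\tag{5.3}$$
On an interval $[s_0,s]$ where $V+\eta=o(1)$, estimates (2.9) and (2.12) become
$$P_k(s)=(1+o(1))\tau_k\int_{s_0}^sq_k+O\Big(|P_k(s_0)|+\Omega(s_0)+\Omega(s)+\int_{s_0}^s\Omega^3\Big),\tag{5.4}$$
$$Y_k'=(1+o(1))P_k+O(\Omega+r_1q_1+r_2q_2).\tag{5.5}$$

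Fix a large constant $C_0$. Say that the solution is *in state $(b,D)$* if $\gamma e^{-r_1}=b^3$, $r_2=D$, and
$$|Y_2-b|\le b^{5/4},\qquad|Y_1|+|Y_3|\le2b,\qquad V\le\sqrt b,$$
$$|P_1|\le2b^2,\qquad|P_2|\le b^2D^{-1/2},\qquad\mathcal H\le C_0b^3.$$
Write $L=\log(1/b)$, and consider, for small $b$, the strip
$$\Sigma=\Big\{(b,D):\ b^{-1/2}\le D\le\frac1{b\,L^{3/2}\log L}\Big\}.$$

**Lemma 5.1 (one cycle).** *There is $b_*>0$ with the following property. Suppose that at $s=0$ the solution is in a state $(b,D)\in\Sigma$ with $b\le b_*$. Put $\alpha=bD$. Then at a time $s_3\asymp L/b$ it is in a state $(\tilde b,\tilde D)$ with*
$$\tilde b\asymp\alpha\sqrt L,\qquad\tilde D\asymp L.$$
*On $[0,s_3]$ we have $V+\eta\lesssim\tilde b$. At a time $s_2$ with $s_3-s_2\asymp\sqrt L/\alpha$, we have $r_2=3\log(1/\alpha)+O(1)$. The time $s_3$ varies continuously in continuous families of such solutions.*

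*Proof.* All $o(\cdot)$ and $\sim$ refer to $b\to0$, uniformly in $\Sigma$. We have
$$\alpha\ge\sqrt b,\qquad\alpha L^{3/2}\to0,\qquad L/2\le\log D\le L.$$
We use two bootstrap arguments with large constants $C_1,C_2$. Terms that depend on these constants will be absorbed into $o(\cdot)$.

**Stage I: the third soliton approaches.** Let $h=\gamma b^{-2}e^{-r_1}$, so that $h(0)=b$. Consider the maximal interval on which
$$10L\le r_2\le2D,\qquad b/2\le h\le2\alpha,\qquad V\le1/L,\qquad|Y_2-b|\le b/2,$$
$$|Y_1|+|Y_3|\le C_1h,\qquad|P_1|\le C_1bh,\qquad|P_2|\le b^2.$$
There $r_1\asymp L$, $q_1\asymp b^2h$ and $r_2q_2\le b^9$, so $\Omega\lesssim b^2h$. By (5.2), (5.3) and (2.1),
$$\sqrt{r_1}\,\eta=o(b),\qquad\sqrt{r_1+r_2}\,\eta=o(h),\qquad V\lesssim h=o(1/L),\qquad q_1\sim b^2h.$$
By (5.1), $h'\sim Y_2h$. In particular $h'\ge bh/3$, so $\int_0^sh\le3h/b$ and $s\lesssim L/b$.

By (5.3) and (5.4),
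$$|P_2|+|P_3|\lesssim b^2D^{-1/2}+b^2h=o(b^2).$$
By (5.5), $Y_2$ and $Y_3$ vary by $O(bLD^{-1/2}+Lbh)=o(b)$. Hence $h'\sim bh$. Applying (5.4), (5.5) and (5.2) in turn,
$$P_1=-(1+o(1))bh+O(b^2),\qquad Y_1=-(1+o(1))h+O(b+b^2s),$$
$$r_2=D-(1+o(1))h/b+O(L^2).$$
The $O$-constants here do not depend on $C_1$, and $b+b^2s\lesssim h$. So for large $C_1$ every bootstrap bound improves, except $r_2\ge10L$.

The interval therefore ends at a time $s_1\asymp L/b$ at which $r_2=10L$ and $h\sim\alpha$. At that time $r_2'\sim-\alpha$, and
$$Y_1\sim-\alpha,\qquad|Y_2|+|Y_3|\lesssim\alpha/D,\qquad|P|\lesssim\alpha^2/D,\qquad q_1\sim\alpha^3/D^2.\tag{5.6}$$

**Stage II: the rebound.** For $s\ge s_1$ put
$$X_k(s)=\int_{s_1}^s(s-s')q_k(s')\,ds',\qquad m=\alpha+X_2,\qquad G(s)=\int_{s_1}^sX_2.$$
Let $s_2$ be the first time at which $X_2=\alpha/8$. Let $s_3$ be the first time after $s_2$ at which $\gamma e^{-r_1}=Y_2^3$. Up to $s_3$, we bootstrap
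$$r_1+r_2+\int_{s_1}^sm\le C_2L,\qquad m\le C_2\alpha\sqrt L,\qquad V\le1/L,\qquad X_1\le2X_2+\alpha/10,$$
$$|Y|\le C_2m,\qquad|P_1|+|P_2|+X_1'+X_2'\le C_2m^2,\qquad q\le C_2m^3.$$

These bounds give $Lm=o(1)$, $\Omega\lesssim m^3$, $V\lesssim m$ and $q_k\sim\gamma e^{-r_k}$. By (5.4) and (5.6),
$$P_k=(1+o(1))\tau_kX_k'+O(\alpha^2/D+m^3).\tag{5.7}$$
When (5.5) is integrated, the errors add up to $O(\alpha L/D+Lm^2)=o(m)$. Therefore
$$Y=(-\alpha-X_1,\ X_2,\ 0)+o(m),\tag{5.8}$$
$$r_1'=-X_2+o(m),\qquad r_2'=4X_2-\alpha-X_1+o(m).\tag{5.9}$$

*The second gap.* Before $s_2$, (5.9) gives $-2\alpha\le r_2'\le-\alpha/3$. So $q_2$ grows exponentially at a rate comparable to $\alpha$, starting from $q_2\asymp b^{10}$. For $s\ge s_1+1/\alpha$ this gives $q_2\asymp\alpha X_2'\asymp\alpha^2X_2$. Thus $s_2-s_1\asymp L/\alpha$, and at $s_2$,
$$q_2\asymp\alpha^3,\qquad X_2'\asymp\alpha^2,\qquad G\asymp1.$$

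After $s_2$, put $\varsigma=\alpha(s-s_2)$. By convexity $X_2\gtrsim\alpha\varsigma$, and (5.9) gives $r_2'\ge X_2-2\alpha$. Hence $q_2\lesssim\alpha^3e^{2\varsigma-c\varsigma^2}$, and
$$X_2'\asymp\alpha^2,\qquad m\asymp X_2\asymp\alpha(1+\varsigma),\qquad G\asymp(1+\varsigma)^2.\tag{5.10}$$
The constants here do not depend on $C_2$.

*The first gap.* By (5.6) and (5.9),
$$\log(q_1/m^3)=G-2\log D+o(L).\tag{5.11}$$
Up to $s_3$ we have $q_1\lesssim m^3$. Before $s_2$ this follows from (5.11), and afterwards from the definition of $s_3$. So $G\le3L$. By (5.9) and (5.10), $m\lesssim\alpha\sqrt L$ and $r_1+r_2+\int m\lesssim L$, with constants independent of $C_2$.

While $G\le\log D$, (5.11) gives $q_1\le\alpha^3D^{-1/2}$. Hence $X_1'=o(\alpha^2/L)$ and $X_1=o(\alpha)$.

Once $G\ge\log D$, we have $X_2\asymp\alpha\sqrt L$, $r_1'\sim-X_2$ and $X_2'=o(X_2^2)$. Thus $(e^{-r_1}X_2^{-j})'\sim e^{-r_1}X_2^{1-j}$ for $j=1,2$. Integrating, and using $q_1\le(1+o(1))X_2^3$, we find
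$$X_1'\le(1+o(1))X_2^2,\qquad X_1\le(1+o(1))X_2.\tag{5.12}$$
Together with (5.7) and (5.8), these estimates improve all the bootstrap bounds for large $C_2$. So $s_3$ is reached.

*The new state.* At $s_3$, (5.11) gives $G\sim2\log D$. Hence $\tilde b=Y_2\sim X_2\asymp\alpha\sqrt L$ and $s_3-s_2\asymp\sqrt L/\alpha$. Integrating $r_2'\ge X_2-2\alpha$ gives $\tilde D\asymp L$. By (5.7), (5.8), (5.10) and (5.12),
$$|Y_1|+|Y_3|\le(1+o(1))\tilde b,\qquad|P_1|\le(1+o(1))\tilde b^2,\qquad|P_2|\lesssim\tilde b^2/L.$$
Also $V\lesssim\tilde b$, and $\mathcal H$ is conserved. So the solution is in state $(\tilde b,\tilde D)$.

The crossings that define $s_1$ and $s_2$ are transversal. At $s_3$ we have $|Y_2'|\lesssim\alpha^2+Lm^3=o(\tilde b^2)$, so
$$\big(\log(e^{-r_1}/Y_2^3)\big)'\sim\tilde b>0.$$
This crossing is transversal too, and continuity follows. ∎

### Proof of Theorem 3

Lemma 5.1 gives $\sqrt b\le\tilde b\le1/L$. It also sends the two edges of $\Sigma$ to opposite sides of $\Sigma$:

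* On the lower edge, $\tilde b\asymp\sqrt{bL}$. So $\tilde D\asymp L$ is smaller than $\tilde b^{-1/2}$.
* On the upper edge, $\tilde b\asymp(L\log L)^{-1}$. With $\tilde L=\log(1/\tilde b)\sim\log L$, we get $\tilde D\,\tilde b\,\tilde L^{3/2}\log\tilde L\to\infty$.

Fix a tiny $b$. Consider the prepared data with
$$\gamma e^{-r_1}=b^3,\qquad r_2=D,\qquad Z(\hat c)=(0,b,0),\qquad P=0,$$
where $D$ runs across $\Sigma$. They satisfy $\eta^2\lesssim b^3$. By (2.11) and Lemma 2.1, they are in state $(b,D)$ if $C_0$ is large.

Apply Lemma 5.1 to this interval of data. By continuity, some subinterval is mapped into $\Sigma$ with its endpoints on the two edges. Repeat as long as all the current states have first coordinate at most $b_*$. Since $\tilde b\ge\sqrt b$, this process stops.

We obtain a solution that passes, in forward time, through states $(b_j,D_j)\in\Sigma$ at times $t_0<t_1<\dots<t_N$. Here $b_0>b_*\ge b_1$ and $b_N=b$, and consecutive states are related by Lemma 5.1. Translate so that $t_0=0$ and $x_1(0)=0$. We have
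$$b_*<b_0\le\frac1{\log(1/b_*)},\qquad e^{-1/b_{j-1}}\le b_j\le b_{j-1}^2.$$

Now let $b\to0$. Then $N\to\infty$, while for each fixed $j$ the numbers $b_j,D_j,t_j$ stay in a compact set with $b_j$ bounded away from $0$. The positions $x_k$ are uniformly Lipschitz. Pass to a subsequence along which all these quantities converge and $u(0)$ converges weakly.

By weak continuity, the limit solution is defined for all $t\ge0$. On $[t_{j-1},t_j]$ it satisfies
$$\Big\|u(t)-\sum_k\sigma_kQ(\cdot-x_k(t))\Big\|_{H^1}+e^{-r_1}+e^{-r_2}\lesssim b_{j-1}.$$
So it is a 3-cluster.

Put $L_j=\log(1/b_j)$. Then $t_j\asymp L_j/b_j$ and $\log t_j\sim L_j$. Also $b_{j-1}\ge D_{j-1}^{-2}\gtrsim L_j^{-2}$. Therefore
$$r_2(t_j)=D_j\asymp\frac{b_{j-1}}{b_j\sqrt{L_j}}\gtrsim\frac{t_j}{(\log t_j)^{7/2}}.$$

Finally, let $t_j'\in(t_{j-1},t_j)$ be a limit of the times corresponding to $s_2$, and put $\alpha_j=b_jD_j$. Then $t_j'\gtrsim\sqrt{L_j}/\alpha_j$. For large $j$ this gives
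$$r_2(t_j')=3\log(1/\alpha_j)+O(1)\le3\log t_j'.\qquad∎$$
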